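# A short proof that uncyclic matrices are exponentially rare

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix over $\mathbb F_q$ is *uncyclic* if none of its nonzero primary components is cyclic. Glasby and Praeger proved explicit upper and lower bounds, exponentially small in $n$, for the proportion of uncyclic $n\times n$ matrices. We give a short, self-contained proof of their theorem, with a stronger upper bound. One argument covers all $q$, including $q=2$, and needs no machine computation.

## 1. Introduction

An $n\times n$ matrix $X$ over $\mathbb F_q$ makes $\mathbb F_q^n$ into an $\mathbb F_q[x]$-module. The matrix is *$f$-cyclic* if some nonzero primary component of this module is cyclic, and *uncyclic* otherwise. The $f$-cyclic matrices are those used in the Holt–Rees version of the Meat-axe irreducibility test [HR]. Let $p(n,q)$ be the proportion of $n\times n$ matrices over $\mathbb F_q$ that are uncyclic.

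### Previous results

Holt and Rees showed that $1-p(n,q)$ is bounded away from zero. Glasby and Praeger [GP, Theorems 1 and 2] proved that $p(n,q)\le 0.983^n$ for all $n$ and $q$. More precisely, they proved

$$
p(n,q)<\begin{cases}
0.915\,(0.983)^n & \text{if } q=2,\\
0.52\,(0.53)^n & \text{if } q=3,\\
2q^{-1}\,(q^{-1}+q^{-2}+2q^{-3})^n & \text{if } q\ge4,
\end{cases}\tag{1}
$$

together with the lower bound (3) below. Their Theorem 14 replaces the leading factor $2$ by a smaller quantity $c^*(q)>1$. I know of no later improvement of these bounds and of no other proof. The subsequent work [CP] concerns proper irreducible subalgebras.

### What is proved here

**Theorem.** *For every prime power $q$ and every $n\ge1$,*

$$
p(n,q)<q^{-1}\left(q^{-1}+q^{-2}+q^{-3}+q^{-4}+q^{-5}\right)^n. \tag{2}
$$

*For every prime power $q$ and every $n\ge3$,*

$$
p(n,q)\ge q^{-n-1}\left(1+\frac{n-1}{2}\,q^{-1}-q^{-3}\right), \tag{3}
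$$

*with equality if and only if $n=3$.*

The right side of (2) is $\frac12\left(\frac{31}{32}\right)^n$ for $q=2$ and $\frac13\left(\frac{121}{243}\right)^n$ for $q=3$. Also $q^{-3}+q^{-4}+q^{-5}<2q^{-3}$ for all $q$. So (2) improves every case of (1), including the version with $c^*(q)$. In particular, the proportion of $f$-cyclic matrices always exceeds $1-(31/32)^n$.

In [GP], inequality (3) is stated as strict for all $n\ge3$. At $n=3$ this is a slip, since the count $q^5+q^4-q^2$ tabulated there gives equality.

### What is new in the proof

The proof in [GP] splits off one primary component at a time, losing a constant factor at each step. It needs delicate estimates for $c^*(q)$, and for $q=2$ the resulting bound exceeds $1$. That case requires a second induction, with base cases computed by machine from the cycle index, which closes with the numerical inequality $0.9992\ldots<1$.

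We instead fix the whole characteristic polynomial and make two observations.

1. The Euler product for $\mathbb F_q[x]$ controls all the primary components at once. As a result, each distinct eigenvalue costs a factor of about $q^{-2}$.
2. A set of $r$ distinct eigenvalues can be chosen in at most $q^r$ ways.

What remains is a Fibonacci recurrence. We need no general centralizer formula, no cycle index and no count of irreducible polynomials.

Some ingredients are known, and we prove them again. The number of matrices with a given characteristic polynomial is due to Gerstenhaber [G] and Reiner [R], extending Fine and Herstein [FH]. Our double count for it adapts a standard argument for nilpotent matrices. Three ideas come from [GP]: subtracting the cyclic class, the elementary inequality (5), and using matrices with at most two eigenvalues for the lower bound. The Euler product is a standard tool in this subject; see [F].

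## 2. Fixing the characteristic polynomial

Put $t=1/q$ and

$$
\omega_k(s)=\prod_{l=1}^k(1-s^l),\qquad \theta_k(s)=\prod_{l=2}^k(1-s^l).
$$

Thus $\omega_k(s)=(1-s)\theta_k(s)$ for $k\ge1$. Write $\gamma_m=|\mathrm{GL}_m(\mathbb F_q)|=q^{m^2}\omega_m(t)$, with $\gamma_0=1$.

Throughout, $\chi=f_1^{k_1}\cdots f_j^{k_j}$ is a monic polynomial of degree $n$, where the $f_i$ are distinct monic irreducibles and each $k_i\ge1$. We put $d_i=\deg f_i$ and $s_i=t^{d_i}$. For a uniformly random $n\times n$ matrix $X$, let

$$
w(\chi)=q^n\Pr[X\text{ is uncyclic and has characteristic polynomial }\chi].
$$

Then $q^np(n,q)=\sum_\chi w(\chi)$.

**Lemma.**

$$
w(\chi)=\omega_n(t)\prod_{i=1}^j\frac{1-\theta_{k_i}(s_i)}{\omega_{k_i}(s_i)}.
$$

*Proof.* Let $f$ be monic irreducible of degree $d$, and put $s=t^d$. Write the number of $kd\times kd$ matrices with characteristic polynomial $f^k$ as $\gamma_{kd}\,y_k$, so that $y_0=1$.

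Put $m=kd$, and count the pairs $(X,v)$ with $X$ such a matrix and $v\in\mathbb F_q^m$. The vector $v$ has minimal polynomial $f^a$ for some $0\le a\le k$. Fix $a$, and put $e=ad$.

- The tuple $(v,Xv,\dots,X^{e-1}v)$ can be any of the $\gamma_m/(q^{e(m-e)}\gamma_{m-e})$ linearly independent $e$-tuples. It determines $v$. It also determines the action of $X$ on its span, namely by the companion matrix of $f^a$.
- Extending the tuple to a basis makes $X$ block triangular. There are $q^{e(m-e)}$ choices for the off-diagonal block and $\gamma_{m-e}\,y_{k-a}$ for the other diagonal block.

So each $a$ contributes $\gamma_my_{k-a}$ pairs, out of $q^m\gamma_my_k$ in all. Hence

$$
s^{-k}y_k=y_0+y_1+\dots+y_k .
$$

Subtracting the same identity for $k-1$ gives $y_k=s\,y_{k-1}/(1-s^k)$, so $y_k=s^k/\omega_k(s)$.

For $k\ge1$, the cyclic matrices with characteristic polynomial $f^k$ form one conjugacy class. The centralizer is the unit group of $\mathbb F_q[x]/(f^k)$, of order $s^{-k}(1-s)$. The number of noncyclic ones is therefore

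$$
\gamma_{kd}\left(\frac{s^k}{\omega_k(s)}-\frac{s^k}{1-s}\right)=\gamma_{kd}\,s^k\,\frac{1-\theta_k(s)}{\omega_k(s)}.
$$

Finally, an uncyclic matrix with characteristic polynomial $\chi$ amounts to a decomposition $\mathbb F_q^n=V_1\oplus\dots\oplus V_j$ with $\dim V_i=k_id_i$, together with a noncyclic operator with characteristic polynomial $f_i^{k_i}$ on each $V_i$. There are $\gamma_n/\prod_i\gamma_{k_id_i}$ such decompositions. Multiplying the counts and using $\prod_is_i^{k_i}=q^{-n}$ gives the formula. ∎

## 3. Proof of the upper bound (2)

**Step 1: bounding one term.** For $l\ge2$, unique factorization gives

$$
\prod_{i=1}^j\frac1{1-s_i^{\,l}}\le\sum_{g\text{ monic}}t^{\,l\deg g}=\sum_{m\ge0}q^mt^{lm}=\frac1{1-t^{l-1}}.
$$

Take reciprocals and multiply over $l=2,\dots,n+1$. Since each $k_i\le n$, we get

$$
\omega_n(t)\le\prod_{i=1}^j\theta_{n+1}(s_i)\le\prod_{i=1}^j\theta_{k_i}(s_i). \tag{4}
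$$

Also, for $0<s\le\frac12$,

$$
\theta_k(s)\ge(1-s^2)\Bigl(1-\sum_{l\ge3}s^l\Bigr)=1-s^2(1+s+s^2). \tag{5}
$$

Put $\kappa=(1+t+t^2)/(1-t)$. Let $r=d_1+\dots+d_j$ be the number of distinct roots of $\chi$ in $\overline{\mathbb F}_q$. Apply the Lemma with (4), and then (5). As $s_i\le t$, $j\le r$ and $\kappa>1$, we obtain

$$
w(\chi)\le\prod_{i=1}^j\frac{1-\theta_{k_i}(s_i)}{1-s_i}\le\prod_{i=1}^j\left(\kappa s_i^2\right)\le(\kappa t^2)^r. \tag{6}
$$

**Step 2: counting the terms.** Since $\theta_1=1$, we have $w(\chi)=0$ unless every root of $\chi$ has multiplicity at least $2$. Such a $\chi$ with $r$ distinct roots is determined by two pieces of data:

- its radical $f_1\cdots f_j$, which is one of the $q^r$ monic polynomials of degree $r$;
- the list $(m_1,\dots,m_r)$ of the multiplicities of its roots, in an order fixed in advance for each radical.

Put $z=q\cdot\kappa t^2=\kappa t$. Then (6) gives

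$$
q^np(n,q)\le G_n:=\sum_{r\ge1}\ \sum_{\substack{m_1+\dots+m_r=n\\ m_1,\dots,m_r\ge2}}z^r .
$$

**Step 3: summing.** We have $G_1=0$, $G_2=z$ and

$$
G_n=G_{n-1}+zG_{n-2}\qquad(n\ge3).
$$

To see the recurrence, decrease $m_r$ by one if $m_r>2$, and delete it if $m_r=2$.

Let $\rho=1+t+t^2+t^3+t^4$. Since $t^4+t^5<t^3$,

$$
z=\frac{t(1-t^3)}{(1-t)^2}<\frac{t(1-t^4)(1-t^5)}{(1-t)^2}=(\rho-1)\rho<t\rho^2 .
$$

So $G_n<t\rho^n$ holds for $n=1,2$. Because $\rho+z<\rho^2$, the recurrence extends this to all $n$. Hence $p(n,q)<t(t\rho)^n$, which is (2). ∎

## 4. Proof of the lower bound (3)

Let $n\ge3$. By the Lemma, each of the $q$ polynomials $\chi=(x-a)^n$ has

$$
w(\chi)=1-\theta_n(t)\ge1-\theta_3(t)=t^2+t^3-t^5 .
$$

Next consider the $\binom q2(n-3)$ polynomials $\chi=(x-a)^k(x-b)^{n-k}$ with $a\ne b$ in $\mathbb F_q$ and $2\le k\le n-2$. Since $1-\theta_m(t)\ge t^2$ for $m\ge2$, the Lemma gives

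$$
w(\chi)\ge\frac{t^4\,\omega_n(t)}{\omega_k(t)\,\omega_{n-k}(t)}
=t^4\prod_{l=1}^k\frac{1-t^{n-k+l}}{1-t^l}
\ge t^4\,\frac{(1-t^3)(1-t^4)}{(1-t)(1-t^2)}>\frac{t^4}{1-t}.
$$

Here we dropped the factors with $l\ge3$, each of which exceeds $1$, and then used $(1-t^3)(1+t^2)>1$. As $\binom q2=(1-t)/(2t^2)$, adding the two contributions gives

$$
q^np(n,q)\ge t+t^2-t^4+\frac{n-3}2\,t^2=t\left(1+\frac{n-1}2\,t-t^3\right).
$$

For $n\ge4$ the second family is nonempty, so the inequality is strict. For $n=3$ only the polynomials $(x-a)^3$ have $w(\chi)\ne0$, so equality holds. This completes the proof of the Theorem. ∎

## 5. A by-product: the exact exponential rate

This section is not needed for the Theorem. Summing (6) in a different order determines the rate of decay, which the bounds in [GP] leave open.

**Proposition.** *For all $n$ and $q$,*

$$
p(n,q)\le7\,q^{-n-1}\exp\sqrt{28n/q}.
$$

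*Consequently $p(n,q)^{1/n}\to1/q$ as $n\to\infty$, for each fixed $q$.*

*Proof.* Summing over all monic irreducibles $f$, and using $\kappa\le\frac72$, we have

$$
S:=\sum_f\kappa\,t^{2\deg f}\le\kappa\sum_{d\ge1}q^dt^{2d}=\frac{\kappa t}{1-t}\le7t .
$$

The sum of $\prod_i(\kappa s_i^2)$ over all $j$-element sets $\{f_1,\dots,f_j\}$ is at most $S^j/j!$. Given the set, $\chi$ is determined by the positive integers $k_id_i$, which sum to $n$. This leaves at most $\binom{n-1}{j-1}\le n^{j-1}/(j-1)!$ choices. So (6) gives

$$
q^np(n,q)\le S\sum_{i\ge0}\frac{(nS)^i}{i!\,(i+1)!}\le S\Bigl(\sum_{i\ge0}\frac{(nS)^{i/2}}{i!}\Bigr)^2=S\,e^{2\sqrt{nS}}.
$$

The stated bound follows from $S\le7t$, and the limit then follows from (3). ∎

Glasby and Praeger conjectured that $p(n,q)\le q^{-n-1}\left(1+\frac1{2q}\right)^n$, and verified this by computer for $n\le37$. The Proposition confirms it whenever $y=n/q\ge200$, because then

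$$
\log7+\sqrt{28y}<\frac y{100}+\frac{3y}8<\frac{2y}5\le n\log\Bigl(1+\frac1{2q}\Bigr).
$$

We make no claim about the conjecture in the remaining range.

## References

[CP] B. P. Corr and C. E. Praeger, *Primary cyclic matrices in irreducible matrix subalgebras*, J. Group Theory 21 (2018); arXiv:1401.1598.

[FH] N. J. Fine and I. N. Herstein, *The probability that a matrix be nilpotent*, Illinois J. Math. 2 (1958), 499–504.

[F] J. Fulman, *Random matrix theory over finite fields*, Bull. Amer. Math. Soc. 39 (2002), 51–85; arXiv:math/0003195.

[G] M. Gerstenhaber, *On the number of nilpotent matrices with coefficients in a finite field*, Illinois J. Math. 5 (1961), 330–333.

[GP] S. P. Glasby and C. E. Praeger, *Towards an efficient Meat-axe algorithm using $f$-cyclic matrices: the density of uncyclic matrices in $\mathrm M(n,q)$*, J. Algebra 322 (2009), 766–790; arXiv:1405.5631. Theorem numbers refer to the arXiv version.

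[HR] D. F. Holt and S. Rees, *Testing modules for irreducibility*, J. Austral. Math. Soc. Ser. A 57 (1994), 1–16.

[R] I. Reiner, *On the number of matrices with given characteristic polynomial*, Illinois J. Math. 5 (1961), 324–329.
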